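\documentclass[final,reqno]{amsart}
\usepackage[UKenglish]{babel}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Jac}{Jac}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title{On perfect powers represented by trinomial binary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $k\ge 2$. We show that, for all integer triples $(a,b,c)$ outside a set of density zero, the equation $ax^{2k}+bx^ky^k+cy^{2k}=z^l$ has only finitely many solutions $(x,y,z,l)$ with $\gcd(x,y)=1$ and $l>1$. The proof compares the $2$-torsion of two Frey curves, which are $\Q$-curves or hyperelliptic curves with real multiplication.
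\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{eq:main}
F(x,y)=z^l,\qquad x,y,z,l\in\Z,\quad \gcd(x,y)=1,\quad l>1,
\end{equation}
where $F$ is a separable integral binary form of degree at least $3$. For polynomials in one variable, Schinzel and Tijdeman \cite{ST} bounded the exponent $l$ when $|z|>1$. The corresponding bound for binary forms follows from the $abc$ conjecture and is open. For $F=xy(x+y)$ it already amounts to Fermat's Last Theorem for large exponents. Darmon and Granville \cite{DG} proved that \eqref{eq:main} has finitely many solutions for each \emph{fixed} $l\ge\max\{2,7-\deg F\}$.

Results with $l$ variable are known for special forms. Ellenberg's theorem \cite{Ellenberg} covers $x^4+y^4$. The forms $x^n\pm y^n$ are covered by the recently announced proof of Beal's conjecture (see \cite[\S1.3]{Chiba}), and Freitas \cite{Freitas} treats $x^r+y^r=Cz^l$ for infinitely many $C$. Bennett and Dahmen \cite{BD} proved finiteness for large classes of Klein forms, which have degree $3$, $4$, $6$ or $12$. In each of these degrees the Klein forms make up a single $\GL_2(\Qbar)$-orbit. Van Langen \cite{vanLangen} solved \eqref{eq:main} for $3x^4+12x^2y^2+2y^4$, which is not a Klein form, using two Frey $\Q$-curves and a large computation of newforms.

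We consider the forms
\begin{equation}\label{eq:form}
F(x,y)=ax^{2k}+bx^ky^k+cy^{2k},\qquad k\ge2,\qquad \Delta=b^2-4ac.
\end{equation}
Almost all of them are irreducible, and they lie in infinitely many $\GL_2(\Qbar)$-orbits. Our main result settles the problem for almost all of them, in every even degree.

\begin{theorem}\label{thm:main}
Let $k\ge2$ and let $r$ be a prime factor of $k$. For all but
\[
O_r\bigl(H^3(\log H)^{-1/(2r-2)}\bigr)
\]
integer triples with $|a|,|b|,|c|\le H$, equation \eqref{eq:main} for the form \eqref{eq:form} has only finitely many solutions $(x,y,z,l)$. In particular it has no solutions with $l$ sufficiently large.
\end{theorem}

To our knowledge this was not known for any $k$. It follows from an explicit criterion. Suppose that $ac\Delta\ne0$ and define the sets of primes
\[
\Sigma=\{q: q\mid 2r \text{ or } q^2\mid ac\Delta\},\qquad
T=\{q\notin\Sigma: q\mid\Delta,\ q\equiv1 \bmod r\}.
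\]

\begin{theorem}\label{thm:criterion}
Let $r$ be a prime factor of $k$ and let $ac\Delta\neq0$. Assume the following.
\begin{enumerate}
\item[(G)] For every squarefree integer $s$, of either sign, whose prime factors lie in $\Sigma$, there is a prime $q\in T$ with $\leg{sa}{q}=-1$.
\end{enumerate}
Then equation \eqref{eq:main} for the form \eqref{eq:form} has only finitely many solutions $(x,y,z,l)$.
\end{theorem}

This is a condition on the genus characters of $aX^2+bXY+cY^2$. It holds if $ac\Delta$ is squarefree and $a$ is a non-residue modulo some prime factor $q\equiv 1\bmod 8r$ of $\Delta$. An example is $5x^4+13x^2y^2+11y^4$, with $q=17$. Some condition is necessary, since a form that represents $1$ has a solution for every $l$.

Condition (G) prevents $F$ from representing a square, but it gives no congruence obstruction to $l$-th powers for large primes $l$. We use the modular method to carry the obstruction from the exponent $2$ to the exponent $l$. As in the multi-Frey method of \cite{BMS}, each solution gives two Frey curves. After level lowering, the first has bad primes dividing $2ra\Delta$ and the second has bad primes dividing $2rc\Delta$. The $2$-torsion of each curve records the class of $F(x,y)$ modulo squares. We show that the two newforms also each determine a square class, and that these classes agree. The common class is then supported on $\Sigma$, which contradicts (G). No newform has to be computed.

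Section~\ref{sec:pre} collects elementary facts and deduces Theorem~\ref{thm:main} from Theorem~\ref{thm:criterion}. Section~\ref{sec:fixed} deals with fixed exponents, and Section~\ref{sec:frey} introduces the Frey curves. We prove Theorem~\ref{thm:criterion} for odd $r$ in Section~\ref{sec:hilbert} and for $r=2$ in Section~\ref{sec:Q}. The proof uses Faltings's theorem, so it does not bound the size of the solutions.

\section{Preliminaries}\label{sec:pre}

We first count the exceptional triples. The following proposition reduces Theorem~\ref{thm:main} to Theorem~\ref{thm:criterion}.

\begin{proposition}
The number of triples with $|a|,|b|,|c|\le H$ for which $ac\Delta=0$ or \textup{(G)} fails is $O_r(H^3(\log H)^{-1/(2r-2)})$.
\end{proposition}
\begin{proof}
There are $O(H^2)$ triples with $ac\Delta=0$, and we discard them. Suppose that (G) fails for $s=s_0m$, where $s_0\mid 2r$ and $m>0$ is prime to $2r$. Then $m^2\mid ac\Delta$.

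Assume first that $m>H^{1/100}$. Every prime $p\mid m$ satisfies one of the six conditions
\[
p^2\mid a;\quad p^2\mid c;\quad p\mid (a,b);\quad p\mid(a,c);\quad p\mid(b,c);\quad p^2\mid\Delta\text{ and }p\nmid a.
\]
Hence $m$ has a divisor $d>H^{1/600}$ all of whose prime factors satisfy the same condition. In the first five cases $d\le H$, and each $d$ accounts for $O(H^3/d^2)$ triples. In the last case $a$ and $b$ determine $c$ modulo $d^2$, so each $d\le H^{2/3}$ accounts for $O(H^3/d^2+H^2)$ triples. The $d>H^{2/3}$ give $O(H^{4/3})$ values of $\Delta$ in total, and by the divisor bound each value comes from $O(H^{4/3})$ triples. Altogether we get $O(H^{3-1/600})$ triples.

Now fix $s$ with $m\le H^{1/100}$. By the same list of conditions, $(a,b,c)$ lies in one of at most $C^{\omega(m)}m^4$ classes modulo $m^2$, where $C$ is an absolute constant. For every prime $q\equiv1\bmod r$ with $q\nmid 2m$, the triple avoids the classes modulo $q^2$ in which
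\[
\ord_q\Delta=1,\qquad q\nmid ac,\qquad \leg{sa}{q}=-1 .
\]
Choosing $a$, $b$ and $c$ in turn, we see that these classes have density $(q-1)^3/2q^4$. Apply Selberg's upper bound sieve with the primes $q\le H^{1/100}$, together with Mertens's theorem in arithmetic progressions. The number of remaining triples is
\[
O_r\bigl((2C)^{\omega(m)}m^{-2}H^3(\log H)^{-1/(2r-2)}\bigr),
\]
and the sum over $s$ converges.
\end{proof}

From now on we fix $(a,b,c)$ satisfying (G). Replacing $(x,y)$ by $(x^{k/r},y^{k/r})$, we may assume that $k=r$. Given a solution of \eqref{eq:main}, we write $F$ for $F(x,y)$ and put
\[
U=2ax^r+by^r,\qquad V=bx^r+2cy^r.
\]
Then
\begin{equation}\label{eq:ternary}
U^2-\Delta y^{2r}=4aF,\qquad V^2-\Delta x^{2r}=4cF.
\end{equation}

A prime outside $\Sigma$ divides at most one of $a$, $c$ and $\Delta$, and only to the first power. Let $T_0$ be the set of primes outside $\Sigma$ that divide $\Delta$. By (G) the subset $T\subseteq T_0$ is non-empty, so $\Delta$ is not a square. As $4ac\equiv b^2\bmod\Delta$, condition (G) is symmetric in $a$ and $c$. Every statement below therefore has a counterpart in which $(a,x,U)$ and $(c,y,V)$ are interchanged.

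If all prime factors of $a$ were in $\Sigma$, then its squarefree part would violate (G). So we can fix primes $q_a\mid a$ and $q_c\mid c$ outside $\Sigma$. We also fix a prime $q_0\nmid 2rac\Delta$ with $\leg{\Delta}{q_0}=-1$.

\begin{lemma}\label{lem:local}
Every solution of \eqref{eq:main} has the following properties.
\begin{enumerate}
\item If $q\in T_0$, then $q\nmid UVz$, and $aF$ and $cF$ are squares in $\Z_q^*$.
\item We have $q_a\nmid y$ and $q_c\nmid x$. In particular $xy\ne0$.
\item We have $q_0\nmid z$.
\end{enumerate}
\end{lemma}
\begin{proof}
A prime that divides both $F$ and $y$ divides $a$. So if $q\in T_0$ divides $F$, then $q\nmid y$, and \eqref{eq:ternary} gives $q\mid U$ and $\ord_qF=1$. This is impossible for a perfect power, and (1) now follows from \eqref{eq:ternary}. If $q_a\mid y$, then $F\equiv ax^{2r}\bmod q_a^2$ has valuation $1$ at $q_a$, which is again impossible. If $q_0\mid F$, then $\Delta\equiv (U/y^r)^2\bmod q_0$, contrary to the choice of $q_0$.
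\end{proof}

For a field $L$ of characteristic zero and $\alpha\in L^*$, let $\chi_\alpha:G_L\to\F_2$ be the additive character with $\sigma\sqrt\alpha=(-1)^{\chi_\alpha(\sigma)}\sqrt\alpha$. If $L$ is a number field, a \emph{Weil element} of $G_L$ is an element of a local Weil group $W_v\subset G_L$ at a finite place $v\nmid2$. We allow all conjugates, so Weil elements are dense by Chebotarev's theorem. A mod $l$ representation is \emph{finite} at $v$ if locally it comes from a finite flat group scheme. For $v\nmid l$ this means that it is unramified.

\section{Cases for fixed $l$}\label{sec:fixed}

\subsection{Case $l=2$}
By Lemma~\ref{lem:local}(1) we have $\leg{aF}{q}=1$ for all $q\in T$. Condition (G) with $s=\pm1$ shows that neither $F$ nor $-F$ is a square. Thus there are no solutions with $l$ even, and every solution has $|z|\ge2$. In particular each pair $(x,y)$ occurs in only finitely many solutions.

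\subsection{Case $l\ge3$}
The form $F$ has $2r\ge4$ distinct linear factors. By \cite[Theorem~1]{DG} there are finitely many solutions for each fixed $l\ge3$.

We now suppose that Theorem~\ref{thm:criterion} fails. By the above there is then a sequence of solutions
\begin{equation}\label{eq:sequence}
(x_i,y_i,z_i,l_i),\qquad l_i\text{ prime},\qquad l_i\to\infty .
\end{equation}
We will derive a contradiction, passing freely to subsequences. We may assume that $l_i\ge7$ and $l_i\nmid rq_0ac\Delta$. We drop the index when discussing a single solution.

\section{The Frey curves}\label{sec:frey}

Each of the two equations \eqref{eq:ternary} gives a Frey curve. We describe the first, and mark the objects attached to the second with a prime.

\subsection{Case $r=2$}
We use the construction of \cite[\S4]{vanLangen}, where it is carried out for $(a,b,c)=(3,12,2)$ and credited to Dahmen. Let $M=\Q(\sqrt\Delta)$, and denote conjugation in $M$ by a bar. Put
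\begin{align*}
E&:Y^2=X^3+2yX^2+BX, & B&=\frac{y^2}{2}+\frac{U}{2\sqrt\Delta},\\
E'&:Y^2=X^3+2xX^2+B'X, & B'&=\frac{x^2}{2}-\frac{V}{2\sqrt\Delta}.
\end{align*}
A direct calculation gives
\begin{equation}\label{eq:B}
B+\overline B=y^2,\qquad B\overline B=-\frac{aF}{\Delta},\qquad B'=\gamma B,\quad\text{where }\gamma=\frac{\sqrt\Delta-b}{2a}.
\end{equation}
The element $\gamma$ does not depend on the solution, and $\gamma\overline\gamma=c/a$. The curve $E$ has discriminant $64B^2\overline B$ and $c_4=16(B+4\overline B)$. We write $\rho_{E,p}$ for the representation on its $p$-adic Tate module.

Let $\mathcal I\subset\GL_2(\Z_2)$ be the group of invertible matrices of the form $\left(\begin{smallmatrix}*&m_1\\2m_2&*\end{smallmatrix}\right)$. Reducing $m_1$ and $m_2$ modulo $2$ gives homomorphisms $\mu_1,\mu_2:\mathcal I\to\F_2$. Since the diagonal entries are odd, we have
\begin{equation}\label{eq:katz}
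\tfrac12\det(1-P)\equiv\mu_1(P)\mu_2(P)\bmod 2\qquad(P\in\mathcal I).
\end{equation}
This way of reading off torsion from $\det(1-P)$ goes back to Katz \cite{Katz}.

\begin{proposition}\label{prop:E}
The curve $E$ has the following properties.
\begin{enumerate}
\item At primes not dividing $2a\Delta$ it is semistable and $E[l]$ is finite. It has good reduction at $q_0$.
\item It has multiplicative reduction above $q_a$, and inertia there acts on $E[l]$ through a group of order $l$.
\item For all $\sigma\in G_M$ we have $\frac12\det(1-\rho_{E,2}(\sigma))\equiv\chi_B(\sigma)\chi_{\overline B}(\sigma)\bmod2$.
\item Let $q\in T_0$, and let $\tau\in G_\Q$ be an inertia element at $q$ that generates tame inertia. Then $\rho_{E,2}(\tau^2)$ has trace $0$ and determinant $1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Consider a prime that does not divide $2a\Delta$ or that lies above $q_a$. There $B$ and $\overline B$ are integral, and at least one of them is a unit, by \eqref{eq:B} and Lemma~\ref{lem:local}(2). So $E$ is semistable, and the valuation of its discriminant is once or twice that of $az^l$. The theory of the Tate curve gives (1) and (2).

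Choose a basis of the $2$-adic Tate module whose first vector reduces to $(0,0)$. Then $\rho_{E,2}$ takes values in $\mathcal I$. The characters $\mu_1$ and $\mu_2$ cut out the $2$-torsion fields of $E$ and of
\begin{equation}\label{eq:isog}
E/\langle(0,0)\rangle:Y^2=X^3-4yX^2+4\overline BX.
\end{equation}
These fields are $M(\overline B{}^{1/2})$ and $M(B^{1/2})$, so (3) follows from \eqref{eq:katz}.

At the prime $\mathfrak q$ above $q\in T_0$, both $B$ and $\overline B$ have valuation $-1$. Scaling $X$ by $B^{1/2}$ shows that $E$ has good reduction over $M_{\mathfrak q}(B^{1/4})$. Hence $\rho_{E,2}(\tau^2)$ has order dividing $4$. It has determinant $1$, and it is not $\pm1$ because $\chi_{\overline B}(\tau^2)=1$. This proves (4).
\end{proof}

\subsection{Case $r$ odd}\label{sec:hyp}
Let $\zeta$ be a primitive $r$-th root of unity, and put $L=\Q(\zeta)$, $K=\Q(\zeta+\zeta^{-1})$ and $g=(r-1)/2$. With $w=\Delta y^2$ and $W=\Delta^gU$, equation \eqref{eq:ternary} becomes
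\[
W^2-w^r=4a\Delta^{2g}F.
\]
Let $h\in\Z[X]$ be the monic polynomial of degree $r$ such that
\[
h(u+w/u)=u^r+(w/u)^r-2W.
\]
Its discriminant is $\pm r^r(4W^2-4w^r)^g$. Let $J$ be the Jacobian of $C:Y^2=h(X)$. These curves are due to Tautz, Top and Verberkmoes \cite{TTV}. For their use as Frey curves see \cite{Darmon00,CKV}.

The curve $D:Z^2=u(u^{2r}-2Wu^r+w^r)$ has genus $r$. The automorphisms
\[
\phi(u,Z)=(\zeta u,\zeta^{g+1}Z),\qquad \iota(u,Z)=(w/u,\,w^{g+1}Z/u^{r+1})
\]
generate a dihedral group of order $2r$. The quotient $D/\iota$ is $C$, through the map $(u+w/u,Z/u^{g+1})$. The quotient $D/\phi$ is the elliptic curve
\[
\mathcal E:Y^2=X(X^2-2WX+w^r),
\]
through the map $(u^r,u^gZ)$. On the regular differentials of $D$, each $r$-th root of unity occurs once as an eigenvalue of $\phi$, and $\iota$ interchanges the eigenspaces of inverse eigenvalues. Hence $\Jac D$ is isogenous to $\mathcal E\times J^2$ over $L$, and $\phi+\phi^{-1}$ defines an action of $\mathcal O_K$ on $J$ over $K$.

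Fix embeddings $\Qbar\to\Qbar_p$ for all $p$. We obtain representations $\rho_{J,p}:G_K\to\GL_2(\Qbar_p)$ with cyclotomic determinant, and their reductions $\rhobar_{J,p}$.

\begin{proposition}\label{prop:J}
The Jacobian $J$ has the following properties.
\begin{enumerate}
\item At primes not dividing $2ra\Delta$ it is semistable and $J[l]$ is finite. It has good reduction at $q_0$.
\item Inertia above $q_a$ acts in $\rhobar_{J,l}$ through a group of order $l$.
\item For $\sigma\in G_L$, the trace of $\rhobar_{J,2}(\sigma)$ is non-zero if and only if $\sigma$ acts on the roots of $h$ as an $r$-cycle. In that case $\chi_{aF}(\sigma)=0$.
\item A decomposition group in $G_L$ above $q\in T_0$ acts on the roots of $h$ through a group of order $r$, and so does its inertia subgroup.
\end{enumerate}
\end{proposition}
\begin{proof}
The reduction is good at primes not dividing $2ra\Delta z$. Let $p$ be either $q_a$ or a prime dividing $z$ but not $2ra\Delta$. Then $p\nmid w$. Put $n=\ord_p(aF)$, and work over the maximal unramified extension of $\Q_p$. Choose $\sqrt w$ with $(\sqrt w)^r\equiv W\bmod p$.

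The critical points of $h$ are $2\sqrt w\cos(\pi j/r)$ for $0<j<r$, and they are distinct modulo $p$. The corresponding critical values are $2((-1)^j(\sqrt w)^r-W)$. These have valuation $n$ for even $j$ and are units for odd $j$. So $C$ reduces to an irreducible rational curve with $g$ nodes, each of thickness $n$. By \cite[Chapter~9]{BLR}, the special fibre of the N\'eron model $\mathcal J$ is an extension of $(\Z/n\Z)^g$ by a torus of dimension $g$.

If $p\ne q_a$, then $l\mid n$. The quasi-finite flat group scheme $\mathcal J[l]$ then has special fibre of order $l^{2g}$, so it is finite. If $p=q_a$, then $n\equiv1\bmod l$. Inertia then acts unipotently on $J[l]=\bigoplus_{\lambda\mid l}J[\lambda]$, and its invariants have order $l^g$. So it fixes exactly a line in each $J[\lambda]$. This proves (1) and (2).

Choose $u_0$ with $u_0^r=\Delta^g(U+\sqrt{4aF})$. The roots of $h$ are $\zeta^ju_0+\zeta^{-j}w/u_0$ for $j\in\Z/r\Z$. An element $\sigma\in G_L$ acts on the indices by a translation if $\chi_{aF}(\sigma)=0$, and by a reflection otherwise. The group $J[2]$ consists of the sets of roots of even size. An $r$-cycle fixes no non-empty set of this kind, whereas a permutation of order at most $2$ acts unipotently on $J[2]$. A matrix in $\SL_2(\overline{\F}_2)$ has trace zero exactly when it has the eigenvalue $1$. This gives (3).

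For $q\in T_0$, Lemma~\ref{lem:local}(1) lets us take $\sqrt{4aF}\in\Z_q^*$ congruent to $U$. Then $u_0^r\in\Q_q$ has valuation $g$, which is prime to $r$. This gives (4).
\end{proof}

\section{A Hilbert modular approach}\label{sec:hilbert}

\subsection{Level lowering}
In this subsection $K$ is any totally real field, since we will also need the case $K=\Q$ in Section~\ref{sec:Q}. Fix a number field $\Lambda\subset\Qbar$. We consider abelian varieties $A/K$ of dimension $[\Lambda:\Q]$ with an embedding $\Lambda\to\End_K(A)\otimes\Q$. They give two-dimensional representations $\rho_{A,p}$ over $\Qbar_p$. We call $A$ \emph{modular} if these are the representations $\rho_{f,p}$ of a Hilbert newform $f$ of parallel weight $2$. We use three standard results.

\begin{enumerate}
\item[(R1)] For $\sigma\in W_v$ and $v\nmid p$, the characteristic polynomial of $\rho_{f,p}(\sigma)$ has coefficients in the coefficient field of $f$ and does not depend on $p$ \cite{Carayol,Taylor}.
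\item[(R2)] The conductor exponent of $A$ at $v$ is bounded in terms of $K_v$ and $\dim A$ \cite{BK}.
\item[(R3)] Let $l\ge7$ be unramified in $K$, and let $A$ be modular and semistable above $l$. Suppose that $\rhobar_{A,l}$ is finite above $l$ and irreducible on $G_{K(\zeta_l)}$. Then $\rhobar_{A,l}$ arises from a newform of parallel weight $2$ whose level is its prime-to-$l$ Artin conductor. See \cite{Diamond} for $K=\Q$, and \cite{Fujiwara,Jarvis,Rajaei} or \cite[Th\'eor\`eme~3.2.2]{BrD} in general.
\end{enumerate}

The next proposition is a form of the usual argument for large exponents, as in \cite[\S4.3]{Serre}. The irreducibility step follows \cite{FS}.

\begin{proposition}\label{prop:limit}
Let $S$ be a finite set of places of $K$, let $A_i$ be modular abelian varieties as above, and let $l_i\to\infty$ be primes. Assume that
\begin{enumerate}
\item outside $S$, the variety $A_i$ is semistable and $\rhobar_{A_i,l_i}$ is finite;
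\item the image of $\rhobar_{A_i,l_i}$ contains an element of order $l_i$;
\item all $A_i$ have good reduction at a fixed place $v_0$.
\end{enumerate}
After passing to a subsequence, there is a continuous semisimple representation $\rho:G_K\to\GL_2(\Qbar_2)$, unramified outside $S$ and $2$, with the following property. For every Weil element $\sigma$, the matrices $\rho(\sigma)$ and $\rho_{A_i,2}(\sigma)$ have the same characteristic polynomial once $i$ is large in terms of $\sigma$.
\end{proposition}
\begin{proof}
Fix $\sigma\in W_v$. As $i$ varies, $\sigma$ has only finitely many characteristic polynomials on the $A_i$. Indeed, we may assume that $\sigma$ induces a non-negative power of Frobenius. The polynomials then have coefficients in $\Lambda$, and their roots are algebraic integers with bounded conjugates.

We first show that $\rhobar_i=\rhobar_{A_i,l_i}$ is irreducible for large $i$. Suppose that for infinitely many $i$ it has a one-dimensional constituent $\theta_i$. By (1) and (R2), the prime-to-$l_i$ conductor of $\theta_i$ is bounded. View $\theta_i$ as an id\`ele class character. By \cite{Raynaud}, its restriction to the units above $l_i$ is the reduction of $\prod_\kappa\kappa^{-e_\kappa}$, where $\kappa$ runs over the embeddings of $K$ and $e_\kappa\in\{0,1\}$. We may assume that the $e_\kappa$ do not depend on $i$.

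On a fixed subgroup of finite index in $\mathcal O_K^*$, the product $\prod_\kappa\kappa(u)^{e_\kappa}$ is now congruent to $1$ modulo infinitely many primes, and so equals $1$. By Dirichlet's unit theorem all $e_\kappa$ have the same value $e$. Thus $\theta_i$ is the $e$-th power of the cyclotomic character times a character of order dividing a fixed integer $n$. Some Frobenius eigenvalue $\pi$ at $v_0$ then satisfies $\pi^n\equiv(Nv_0)^{en}$ modulo infinitely many primes. This is impossible, because $|\pi|=(Nv_0)^{1/2}$.

By (2) and Dickson's classification, for large $i$ the image of $\rhobar_i$ contains a conjugate of $\SL_2(\F_{l_i})$. So $\rhobar_i$ is irreducible on $G_{K(\zeta_{l_i})}$. By (R2) and (R3) it arises from one of finitely many newforms, with levels supported on $S$. Pass to a subsequence on which this is a single newform $f$, and put $\rho=\rho_{f,2}$.

By (R1), the two characteristic polynomials of a Weil element are congruent modulo a prime above $l_i$. One is fixed and the other lies in a finite set, so they are equal for large $i$.
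\end{proof}

\subsection{Modularity}
For the rest of this section $r$ is odd, and the notation is that of Section~\ref{sec:hyp}. We need the following case of the modularity lifting theorems: if $\rhobar_{J,r}$ is modular and irreducible on $G_{K(\zeta)}=G_L$, then $J/K$ is modular. See \cite[Th\'eor\`eme~3.2.2]{BrD}, and \cite{KT} for the removal of the extra hypothesis at the prime $5$.

\begin{proposition}\label{prop:modular}
For all but finitely many $i$, the Jacobian $J_i/K$ is modular.
\end{proposition}
\begin{proof}
For $r=3$ this is the modularity of elliptic curves over $\Q$ \cite{BCDT}. So let $r\ge5$. We have
\[
j(\mathcal E)=\frac{64(4-3t)^3}{t^2(1-t)},\qquad t=\frac{w^r}{W^2}=\frac{\Delta y^{2r}}{U^2}.
\]
At $q\in T$ the valuation of $j(\mathcal E)$ is $-2-4r\ord_qy$, which is negative and prime to $r$. Hence $\mathcal E$ has no complex multiplication, and the image of $G_\Q$ on $\mathcal E[r]$ contains a transvection. This image contains $\SL_2(\F_r)$ unless $\mathcal E$ has a rational $r$-isogeny. In that case $\mathcal E$ gives a non-cuspidal, non-CM rational point on $X_0(2r)$. By the theorems of Mazur and Kenku \cite{Kenku}, this forces $r=5$.

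We show that this happens only finitely often. The function $t$ is a coordinate on $X_0(2)$. The map $X_0(10)\to X_0(2)$ between curves of genus zero has ramification indices $1,5$ above the cusp $t=0$, and $1,1,2,2$ above the elliptic point $t=\infty$. At primes not dividing $2a\Delta$, the positive valuations of $t$ are divisible by $10$ and the negative ones are even. Consider the two points above $0$ and the two unramified points above $\infty$. Outside a fixed finite set of primes, our point on $X_0(10)$ meets them with multiplicities divisible by $m_j=10,2,2,2$ respectively. Since $\sum(1-1/m_j)>2$, the orbifold form of Faltings's theorem \cite{Darmon97} leaves finitely many such points. Each value of $t$ comes from finitely many coprime pairs $(x,y)$.

We may therefore assume that $\mathcal E[r]$ is absolutely irreducible on $G_L$. The comparison of $J$ with $\mathcal E$ modulo $r$ is known from \cite{DM}. We verify it by a point count, which is written out for $r=5$ in \cite[Lemma~2.6]{Chiba}.

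Let $\mathfrak p\nmid r$ be a prime of $L$ of good reduction for $D$. The automorphism $\phi$ has exactly two fixed points, so $\#D(\F_{\mathfrak p})\equiv2\equiv N\mathfrak p+1\bmod r$. Let $a_{\mathfrak p}\in\mathcal O_K$ be the trace of Frobenius in $\rho_{J,r}$, and let $\mathfrak r$ be the prime of $K$ above $r$. From $\Jac D\sim\mathcal E\times J^2$ we get
\[
0\equiv a_{\mathfrak p}(\mathcal E)+2\operatorname{Tr}_{K/\Q}a_{\mathfrak p}\equiv a_{\mathfrak p}(\mathcal E)+2g\,a_{\mathfrak p}\equiv a_{\mathfrak p}(\mathcal E)-a_{\mathfrak p}\bmod\mathfrak r .
\]
So $\rhobar_{J,r}$ and $\rhobar_{\mathcal E,r}$ are isomorphic on $G_L$, and on $G_K$ they differ by at most a quadratic twist. By \cite{BCDT} and cyclic base change, $\rhobar_{J,r}$ is modular. The lifting theorem now applies.
\end{proof}

\subsection{Newform elimination}
By Propositions~\ref{prop:J} and~\ref{prop:modular}, we can apply Proposition~\ref{prop:limit} to the $J_i$ and then to the $J_i'$. We obtain $\rho$, unramified outside $2ra\Delta$, and $\rho'$, unramified outside $2rc\Delta$. Let $\rhobar:G_L\to\SL_2(\overline{\F}_2)$ be the semisimplified reduction of $\rho|_{G_L}$, and put
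\[
\mathcal C=\{\sigma\in G_L:\operatorname{tr}\rhobar(\sigma)\neq0\}.
\]
This set is open and closed. By Proposition~\ref{prop:J}(3), a Weil element lies in $\mathcal C$ exactly when it acts as an $r$-cycle on the roots of $h_i$ for large $i$. Since $h_i\in\Q[X]$, the set $\mathcal C$ is stable under conjugation by $G_\Q$.

\begin{lemma}\label{lem:psi}
There is a character $\psi:G_L\to\F_2$ such that $\rhobar(\ker\psi)$ has order $r$ and $\mathcal C=\ker\psi\setminus\ker\rhobar$. It is invariant under conjugation by $G_\Q$, unramified outside $2ra\Delta$, and trivial on the decomposition groups above $T_0$.
\end{lemma}
\begin{proof}
The eigenvalues of $\rhobar(\sigma)$ are $r$-th roots of unity for Weil elements, and hence for all $\sigma$. So every element of the image has order $1$, $2$ or $r$. By Proposition~\ref{prop:J}(4), a generator $\tau$ of tame inertia above any $q\in T_0$ maps to an element of order $r$.

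By Dickson's classification, a finite subgroup of $\SL_2(\overline{\F}_2)$ that acts semisimply is cyclic of odd order, dihedral of twice odd order, or isomorphic to $\SL_2(\F_{2^n})$ with $n\ge2$. The last group has elements of the distinct odd orders $2^n\pm1\ge3$, so it cannot occur. The image is therefore cyclic of order $r$ or dihedral of order $2r$. Let $\psi$ be the character obtained by dividing out the subgroup of order $r$. Its kernel is generated by $\mathcal C$, so it is invariant under conjugation by $G_\Q$.

Let $\sigma$ lie in the same Weil group as $\tau$. By Proposition~\ref{prop:J}(4), for each $i$ one of $\sigma$ and $\sigma\tau$ acts as an $r$-cycle. Hence one of them lies in $\mathcal C$. As $\psi(\tau)=0$, we get $\psi(\sigma)=0$.
\end{proof}

Define $\mathcal C'$ and $\psi'$ from $\rho'$ in the same way. If a Weil element lies in $\mathcal C\cap\mathcal C'$, then for large $i$ both $\chi_{aF}$ and $\chi_{cF}$ vanish on it, by Proposition~\ref{prop:J}(3). By density, $\chi_{ac}$ vanishes on all of $\mathcal C\cap\mathcal C'$.

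Let $\tau$ be a generator of tame inertia above a prime of $T$, so that $\tau\in\mathcal C\cap\mathcal C'$. Let $\sigma\in\ker\psi\cap\ker\psi'$. Of the three elements $\sigma$, $\sigma\tau$ and $\sigma\tau^2$, at most one lies outside $\mathcal C$ and at most one lies outside $\mathcal C'$. Hence $\chi_{ac}(\sigma)=0$. It follows that $\chi_{ac}$ is in the span of $\psi$ and $\psi'$. Now $\chi_{ac}$ is ramified above both $q_a$ and $q_c$, while $\psi$ is unramified above $q_c$ and $\psi'$ is unramified above $q_a$. So $\chi_{ac}=\psi+\psi'$, and we can define
\[
\eta=\psi+\chi_a=\psi'+\chi_c .
\]

Let $p\notin\Sigma$. If $p\nmid\Delta$, then $p$ fails to divide one of $a$ and $c$, so one of the two expressions shows that $\eta$ is unramified above $p$. If $p\in T_0$, then $\eta=\chi_a$ locally above $p$, which is again unramified. Thus $\eta$ is unramified outside $\Sigma$.

The character $(-1)^\eta$ is invariant under $G_\Q$ and $L/\Q$ is cyclic, so it extends to a Dirichlet character. The square of this extension factors through $\Gal(L/\Q)$. Hence its prime-to-$r$ part has order at most $2$. Its $r$-part has order prime to $r$, and is therefore trivial on $G_L$. We conclude that $\eta=\chi_s$ for a squarefree integer $s$ whose prime factors lie in $\Sigma$.

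Every $q\in T$ splits completely in $L$, and $\chi_s=\chi_a$ on the decomposition groups above $q$. So $\leg{sa}{q}=1$ for all $q\in T$. This contradicts (G) and proves Theorem~\ref{thm:criterion} for odd $r$.

\section{$\Q$-curves}\label{sec:Q}

Now let $r=2$. The field $M$ may be imaginary, so we use the $\Q$-curve structure of $E$ and $E'$ to work over $\Q$.

\subsection{Modularity of the $\Q$-curves}
The curve \eqref{eq:isog} is the twist by $-2$ of the conjugate of $E$. So $E$ is a $\Q$-curve of degree $2$, completely defined over $M(\sqrt{-2})$. By Proposition~\ref{prop:E}(2) it has no complex multiplication. Its $2$-cocycle is inflated from $\Gal(M(\sqrt{-2})/\Q)$ and takes values in $\{\pm1,\pm2\}$. After passing to a subsequence of \eqref{eq:sequence}, all $E_i$ have the same cocycle.

By a theorem of Tate, this cocycle is the coboundary of a continuous map $\beta:G_\Q\to\Qbar{}^*$. The restriction of $\beta$ to $G_M$ is a character of finite order. We may assume that $\beta$ is trivial on inertia at every $p\nmid2\Delta$. Indeed, at such a prime the cocycle has an unramified local splitting. The map $\beta$ differs from it by a character of $G_{\Q_p}$, and we can cancel the ramification of that character by a Dirichlet character of $p$-power conductor.

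Let $\Lambda$ be the field generated by the values of $\beta$. Ribet's construction \cite[\S6]{Ribet} gives abelian varieties $A_i/\Q$ of dimension $[\Lambda:\Q]$, with an action of $\Lambda$, such that
\[
\rho_{A_i,p}|_{G_M}\cong\beta^{-1}\otimes\rho_{E_i,p}\qquad\text{for all }p.
\]
See also \cite[\S6.3]{vanLangen}. The $A_i$ are modular by \cite[Theorem~4.4]{Ribet} and \cite{KW}.

By Proposition~\ref{prop:E}(1) and (2), we can apply Proposition~\ref{prop:limit}, with $S$ the set of primes dividing $2a\Delta$. Let $\widetilde\rho$ be the resulting representation of $G_\Q$, and put $\rho=\beta\otimes\widetilde\rho|_{G_M}$. Then $\rho$ is semisimple and unramified outside $2a\Delta$. On each Weil element it has the same characteristic polynomial as $\rho_{E_i,2}$ for large $i$.

\subsection{The square class of a newform}
We show that $\rho$ has the same shape as the representations in Proposition~\ref{prop:E}(3). We write $N$ for the norm of $M/\Q$.

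\begin{lemma}\label{lem:linear}
Let $\alpha_1,\dots,\alpha_n,\eta$ be homomorphisms from a group to $\F_2$. Suppose that the set where all $\alpha_j$ equal $1$ is non-empty, and that $\eta$ has a constant value $\epsilon$ on it. Then $\eta=\sum_{j\in I}\alpha_j$ for some set $I$ with $\#I\equiv\epsilon\bmod2$.
\end{lemma}
\begin{proof}
The set is a coset of $\bigcap_j\ker\alpha_j$. So $\eta$ vanishes on this intersection and is a sum of some of the $\alpha_j$. Evaluating at a point of the set gives the parity.
\end{proof}

\begin{lemma}\label{lem:B0}
There is an element $B_0\in M^*$ with the following properties.
\begin{enumerate}
\item For all $\sigma\in G_M$ we have $\frac12\det(1-\rho(\sigma))\equiv\chi_{B_0}(\sigma)\chi_{\overline B_0}(\sigma)\bmod2$.
\item The norm $NB_0$ has even valuation at every prime not dividing $2a\Delta$.
\item For $q\in T_0$, the number $-\Delta NB_0$ is a square in $\Q_q^*$.
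\end{enumerate}
\end{lemma}
\begin{proof}
By density, the traces of $\rho$ lie in $2\Z_2$. The $E_i$ have multiplicative reduction above $q_a$, so a Frobenius element there has two distinct eigenvalues in $\Q_2$. A semisimple representation with traces in $\Q_2$ and with such an element can be realised over $\Q_2$, and hence over $\Z_2$. As all traces are even, its image modulo $2$ is a $2$-group. We may therefore assume that $\rho(G_M)\subseteq\mathcal I$. Choose $B_0$ with $\mu_1\circ\rho=\chi_{B_0}$. This character is unramified outside $2a\Delta$, which gives (2).

Let $\tau$ be as in Proposition~\ref{prop:E}(4), and note that $\tau\notin G_M$. The matrix $R=\rho(\tau^2)$ has trace $0$ and determinant $1$. The square of $\widetilde\rho(\tau)$ is a scalar multiple of $R$. On diagonalising $R$, we see that $\widetilde\rho(\tau)$ is a scalar multiple of $P=1\pm R$ for one choice of sign. The matrix $P$ has determinant $2$, and all its entries except the upper right one are even. So
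\[
P\in\begin{pmatrix}0&1\\2&0\end{pmatrix}\mathcal I .
\]
Conjugation by $P$ therefore preserves $\mathcal I$ and interchanges $\mu_1$ and $\mu_2$. For $\sigma\in G_M$, the matrices $\rho(\tau\sigma\tau^{-1})$ and $P\rho(\sigma)P^{-1}$ lie in $\mathcal I$ and differ by a scalar. As $\mu_1$ vanishes on scalars, we get
\[
\mu_2(\rho(\sigma))=\chi_{B_0}(\tau\sigma\tau^{-1})=\chi_{\overline B_0}(\sigma).
\]
Now (1) follows from \eqref{eq:katz}.

Let $\mathfrak q$ lie above $q\in T_0$. Infinitely many solutions in our sequence give the same class of $B$ in the finite group $M_{\mathfrak q}^*/M_{\mathfrak q}^{*2}$. Fix one of them. By (1) and Proposition~\ref{prop:E}(3), we have
\[
\chi_{B_0}\chi_{\overline B_0}=\chi_B\chi_{\overline B}\qquad\text{on }W_{\mathfrak q}.
\]
This function is not identically zero, because $B$ and $\overline B$ have odd valuation. By Lemma~\ref{lem:linear}, the restriction of $\chi_{B_0}$ to $W_{\mathfrak q}$ is $\chi_B$ or $\chi_{\overline B}$. In both cases $NB_0\in NB\cdot\Q_q^{*2}$. Finally $-\Delta NB=aF$ is a square in $\Q_q^*$ by Lemma~\ref{lem:local}(1).
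\end{proof}

\subsection{Newform elimination}
Applying the same construction to the curves $E_i'$ gives $\rho'$ and $B_0'$, with $c$ in place of $a$. Let $\mathcal D\subset G_M$ be the open and closed set on which
\[
\chi_{B_0}=\chi_{\overline B_0}=\chi_{B_0'}=\chi_{\overline B{}_0'}=1 .
\]
It contains $\tau^2$, by Proposition~\ref{prop:E}(4) and Lemma~\ref{lem:B0}(1). If $\sigma\in\mathcal D$ is a Weil element, then Proposition~\ref{prop:E}(3) gives $\chi_B(\sigma)=\chi_{B'}(\sigma)=1$ for the solutions with large $i$. Since $B'=\gamma B$, we get $\chi_\gamma(\sigma)=0$. By density, $\chi_\gamma$ vanishes on $\mathcal D$.

By Lemma~\ref{lem:linear}, modulo $M^{*2}$ the element $\gamma$ is a product of an even number of the elements $B_0,\overline B_0,B_0',\overline B{}_0'$. Taking norms gives
\[
ac\equiv(NB_0)^m(NB_0')^{m'}\bmod\Q^{*2},\qquad m\equiv m'\bmod2 .
\]
As $\ord_{q_a}(ac)=1$, the product $ac$ is not a square. So $m$ and $m'$ are odd, and there is a squarefree integer $s$ with
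\[
s\equiv-a\Delta\,NB_0\equiv-c\Delta\,NB_0'\bmod\Q^{*2}.
\]

Let $p\notin\Sigma$. If $p\nmid\Delta$, then $p$ fails to divide one of $a$ and $c$, and Lemma~\ref{lem:B0}(2) shows that $p\nmid s$. If $p\in T_0$, then $s\in a\,\Q_p^{*2}$ by Lemma~\ref{lem:B0}(3). Hence all prime factors of $s$ lie in $\Sigma$, and $\leg{sa}{q}=1$ for all $q\in T$. This contradicts (G). It proves Theorem~\ref{thm:criterion} for $r=2$ and completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
The argument needs both Frey curves. The first alone gives a class $s$ that may involve the prime factors of $a$, and $s=a$ satisfies $\leg{sa}{q}=1$ for every $q\in T$. The second curve removes those primes from $s$.
\end{remark}

\end{document}
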